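\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\JJ}{\mathcal J}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathbf L}
\newcommand{\Har}{\mathcal H}
\newcommand{\zed}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\IP}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\osc}{osc}

\title{Deformations of generalized complex structures\\ at critical regularity}
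\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gualtieri's deformation theorem says that a generalized complex structure
on a compact $2n$-manifold which is close to a given one, in a Sobolev
norm of high order, is equivalent to a member of a finite-dimensional
Kuranishi family. We prove that no control of derivatives is needed: it
suffices that the structure be bounded, have small mean oscillation, and
be close in $L^2$. In particular the family is complete in the uniform
topology, and in $W^{s,p}$ for $sp\geq 2n$, under a pointwise bound when
$sp=2n$. Examples show that the exponent cannot be lowered and that the
bound cannot be dropped.

We also prove that the structures with a given bound and with small
oscillation below a given scale are covered by finitely many Kuranishi
families, and that holomorphic families have holomorphic classifying
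maps, even in the obstructed case. The main tool is a parabolic flow
which moves integrable structures by diffeomorphisms and $B$-fields.
\end{abstract}

\section{Introduction}

A deformation theorem describes all the geometric structures near a
given one, and its strength depends on the meaning of ``near''. In two
classical cases very little is required. By Moser's argument~\cite{Moser},
a symplectic form which is uniformly close to a given one is determined
up to isotopy by its cohomology class. On a Riemann surface, the theory
of Ahlfors and Bers~\cite{AB} asks only for a pointwise bound on the
Beltrami coefficient. Kuranishi's theorem for complex manifolds of higher
dimension~\cite{Kuranishi}, on the other hand, is proved in norms which
control derivatives.

Complex and symplectic structures are both generalized complex structures
in the sense of Hitchin~\cite{Hitchin}. The main analytical result of
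Gualtieri's thesis \cite[Theorem 5.4]{Thesis}, see also~\cite{Annals},
attaches to such a structure $\JJ_0$ on a compact $2n$-manifold a family
$\{\JJ_z\}$, parametrized by an analytic set $\zed\subset H^2_L(M)$. It
states that every deformation which is small in $L^2_k$, for $k$
sufficiently large, is equivalent to some $\JJ_z$, and that smooth
families are induced from this one when the obstruction map vanishes.
Cort\'es and Pilatus~\cite{CP1,CP2} have recently treated the problem by
Nash--Moser methods, and have extended the theorem to a class of
transitive Courant algebroids. They work in the $C^\infty$ topology and
obtain smooth classifying maps.

In this paper we find the regularity at which the theorem really holds.
Let $[\JJ]_r$ denote the largest mean oscillation of $\JJ$ on a ball of
radius at most $r$. Our main result, Theorem~\ref{main}, provides for each
$K$ a number $\delta>0$ with the following property. For any $r>0$, every
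generalized complex structure which satisfies
\begin{equation}\label{class}
|\JJ|\leq K,\qquad [\JJ]_r\leq\delta,
\end{equation}
and which is close enough to $\JJ_0$ \emph{in $L^2$}, is equivalent to a
member $\JJ_z$ of the Kuranishi family, with
$|z|\leq C\|\JJ-\JJ_0\|_{L^2}$. Moreover, finitely many Kuranishi families
represent all the structures satisfying~\eqref{class}. It follows that
Gualtieri's theorem holds for uniformly small deformations, and hence in
$L^2_k$ for $k>n$. It also holds for bounded structures when $k=n$,
although these need not be uniformly close to $\JJ_0$. We know of no
earlier result of this endpoint or mean oscillation type, even for complex
structures.

Section~\ref{prelim} collects the identities that we need. In
Section~\ref{kur} we recall the Kuranishi family and prove its
completeness in $L^2_k$, for large $k$, by a path method. This argument
gives a \emph{holomorphic} classifying map, with no hypothesis on the
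obstructions.

In Section~\ref{flow} we introduce a parabolic flow of generalized almost
complex structures. It preserves integrability, it moves an integrable
structure within its equivalence class, and its principal symbol is
scalar. In Section~\ref{estimates} we show that the flow smooths the
structures~\eqref{class} at a uniform rate. Smoothing uniformly small
perturbations by a flow goes back to Simon~\cite{Simon} and
Koch--Lamm~\cite{KL}, in the case of Riemannian metrics. The norm we use is
that of Koch--Tataru~\cite{KT}, as adapted by Wang~\cite{Wang} to the
harmonic map flow with data of small mean oscillation. Our equation is
quasilinear, and its coefficients are not uniformly close to any fixed
ones. The scalar symbol lets us deal with this through Aronson's estimate.

The main theorem is proved in Section~\ref{mainsec}. In
Section~\ref{examples} we show that it is sharp. Using exotic spheres, we
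see that on a complex $3$-torus completeness fails in every $W^{s,p}$ with
$sp<2n$, even among bounded structures. Two further examples show that the
pointwise bound is needed at the endpoint, and that boundedness alone
gives no finiteness.

\section{Generalized complex structures and isotopies}\label{prelim}

Throughout, $M$ is a compact connected manifold of dimension $2n$, with a
Riemannian metric $g$ and a closed real $3$-form $H$. The case treated in
\cite[Chapter 5]{Thesis} is $H=0$. All generalized complex structures are
smooth; only the norms in which we compare them are weak.

\subsection{The bracket and its symmetries}

On $E=T\oplus T^*$, with projection $\pi:E\to T$, we use the pairing
$\IP{X+\xi,Y+\eta}=\xi(Y)+\eta(X)$ and the Dorfman form of the Courant
bracket,
\[
(X+\xi)\circ(Y+\eta)=[X,Y]+\mathcal L_X\eta-i_Yd\xi+i_Yi_XH.
\]
They satisfy
\begin{equation}\label{axioms}
\begin{gathered}
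e_1\circ(e_2\circ e_3)=(e_1\circ e_2)\circ e_3+e_2\circ(e_1\circ e_3),\\
\pi(e_1)\IP{e_2,e_3}=\IP{e_1\circ e_2,e_3}+\IP{e_2,e_1\circ e_3}
=\IP{e_1,e_2\circ e_3+e_3\circ e_2}.
\end{gathered}
\end{equation}
Norms are taken in the positive definite metric $g\oplus g^{-1}$. Let
$\nabla$ be the Levi-Civita connection on $E$, put
$\nabla_e=\nabla_{\pi(e)}$, and pull forms on $M$ back to $E$ by $\pi$.
Since $\nabla$ has no torsion,
\begin{equation}\label{bracket}
\IP{e_1\circ e_2,e_3}=\IP{\nabla_{e_1}e_2,e_3}-\IP{\nabla_{e_2}e_1,e_3}
+\IP{\nabla_{e_3}e_1,e_2}+H(e_1,e_2,e_3).
\end{equation}

A generalized almost complex structure is an endomorphism $\JJ$ of $E$
which is skew for the pairing and satisfies $\JJ^2=-1$. Its
$+i$-eigenbundle $L$ is maximal isotropic, and
$E\otimes\CC=L\oplus\overline L$. It is integrable, or a generalized
complex structure, if $C^\infty(L)$ is closed under the bracket.

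A time-dependent section $v_t\in C^\infty(E)$ generates automorphisms
$F_t$ of the pairing and the bracket, by
$\partial_t(F_te)=v_t\circ F_te$ and $F_0=1$. Each $F_t$ is the
composition of a diffeomorphism isotopic to the identity and a $B$-field
transformation.

\begin{defn}
Such a family $F_t$ is an \emph{isotopy}, and $F_t\JJ F_t^{-1}$ is said to
be \emph{isotopic} to $\JJ$.
\end{defn}

When $H=0$ the $B$-fields which occur are the exact ones, so this is the
equivalence relation of \cite[\S5.1]{Thesis}. Put
$(\LL_v\JJ)e=v\circ\JJ e-\JJ(v\circ e)$. A path $\JJ(t)$ equals
$F_t\JJ(0)F_t^{-1}$ precisely when $\partial_t\JJ=\LL_{v_t}\JJ$.

\subsection{The Nijenhuis tensor}

We use the pairing to regard sections of $E$ as $1$-forms on $E$, and skew
endomorphisms $S$ as $2$-forms, $S(e_1,e_2)=\IP{Se_1,e_2}$. For a form
$\alpha$ on $E$ let $D\alpha=dx^j\wedge\nabla_j\alpha$; repeated indices
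are summed.

Fix a generalized almost complex structure $\JJ$. For
$\alpha\in\wedge^pL^*$ with $p\geq1$, let $\alpha^\sharp$ be the real form
$\alpha+\overline\alpha\in\wedge^pL^*\oplus\wedge^p\overline L^*$ on $E$.
Then $\alpha^\sharp|_L=\alpha$. For $p=1$ we obtain in this way every
element of $E$. For $p=2$ we obtain the skew endomorphisms which
anticommute with $\JJ$, that is, the infinitesimal variations of $\JJ$.
Define
\begin{equation}\label{nij}
\NN(\JJ)=\big((D\JJ+2iH)|_L\big)^\sharp .
\end{equation}

\begin{lemma}\label{identities}
Let $\JJ$ be a generalized almost complex structure and $\NN=\NN(\JJ)$.
\begin{enumerate}
\item[(a)] For sections of $L$ we have
$\NN(e_1,e_2,e_3)=2i\IP{e_1\circ e_2,e_3}$. Hence $\NN$ is equivariant
under isotopies, and vanishes if and only if $\JJ$ is integrable.
\item[(b)] For $v\in C^\infty(E)$ we have
$(\LL_v\JJ)|_L=(\nabla_v\JJ-2iDv+2iH(v,\cdot,\cdot))|_L$. If $\JJ$ is
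integrable this equals $-2i\,d_L(v|_L)$, where $d_L$ is the differential
of the Lie algebroid $L$.
\item[(c)] The form $(D\NN)|_L$ is a pointwise linear expression in $\NN$,
whose coefficients depend smoothly on the $1$-jet of $\JJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the $e_j$ be local sections of $L$. Differentiating $\JJ e_1=ie_1$ and
pairing with $e_2$ gives
\begin{equation}\label{vary}
(\nabla_X\JJ)(e_1,e_2)=2i\IP{\nabla_Xe_1,e_2},\qquad
(\LL_v\JJ)(e_1,e_2)=2i\IP{v\circ e_1,e_2}.
\end{equation}
As $L$ is isotropic, the first three terms of~\eqref{bracket} form the
cyclic sum of $\IP{\nabla_{e_1}e_2,e_3}$. This proves (a). The first
formula in (b) follows from \eqref{bracket} and~\eqref{vary}. The second
follows from~\eqref{axioms}, which gives
\[
\IP{v\circ e_1,e_2}=-\pi(e_1)\IP{v,e_2}+\pi(e_2)\IP{v,e_1}
+\IP{v,e_1\circ e_2}.
\]

For (c), write $\nu_{jkl}=\IP{e_j\circ e_k,e_l}$. Pair the first identity
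of~\eqref{axioms} with $e_4$ and apply the second, to obtain
\begin{multline*}
\pi(e_1)\nu_{234}-\pi(e_2)\nu_{134}+\pi(e_3)\nu_{124}-\pi(e_4)\nu_{123}\\
=\IP{e_1\circ e_2,e_3\circ e_4}-\IP{e_1\circ e_3,e_2\circ e_4}
+\IP{e_2\circ e_3,e_1\circ e_4}.
\end{multline*}
The left side is $(2i)^{-1}D\NN(e_1,\dots,e_4)$ plus terms linear in
$\NN$. Since $L$ is isotropic, each term on the right contains as a factor
the $\overline L$-component of some $e_j\circ e_k$. By (a), this component
is linear in $\NN$.
\end{proof}

\section{The Kuranishi family}\label{kur}

\subsection{The deformation complex}

Let $\JJ_0$ be a generalized complex structure with $+i$-eigenbundle $L$,
and identify $\overline L$ with $L^*$. In this section we write $d=d_L$.
We recall the following from \cite{LWX} and \cite[Chapter 5]{Thesis}. The
complex $(C^\infty(\wedge^\bullet L^*),d)$ is elliptic, with cohomology
$H^\bullet_L(M)$, and the Schouten bracket of $\overline L$ makes it a
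differential graded Lie algebra. The almost structures uniformly close to
$\JJ_0$ are the $\JJ^\eps$ whose eigenbundle $L^\eps$ is the graph of a
small section $\eps$ of $\wedge^2L^*$. Put
\[
R(\eps)=d\eps+\tfrac12[\eps,\eps],\qquad d_\eps=d+[\eps,\cdot\,],
\]
so that $d_\eps^2=[R(\eps),\cdot\,]$ and $d_\eps R(\eps)=0$. Then
$\JJ^\eps$ is integrable if and only if $R(\eps)=0$. In that case
$1+\eps:L\to L^\eps$ identifies $d_{L^\eps}$ with $d_\eps$ (see also
\cite[\S2]{Bailey}).

\begin{lemma}[Moser's argument]\label{moser}
Let $\eps_s$ be a smooth path of integrable deformations, with
$\dot\eps_s=d_{\eps_s}\alpha_s$ for a smooth path
$\alpha_s\in C^\infty(L^*)$. Then the $\JJ^{\eps_s}$ are isotopic.
\end{lemma}

\begin{proof}
As in~\eqref{vary}, the restriction of $\partial_s\JJ^{\eps_s}$ to
$L^{\eps_s}\cong L$ is $2i\dot\eps_s$. Let $v_s$ be the real section of
$E$ whose restriction to $L^{\eps_s}$ is $-\alpha_s$. By
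Lemma~\ref{identities}(b),
$\partial_s\JJ^{\eps_s}=\LL_{v_s}\JJ^{\eps_s}$.
\end{proof}

Let $\Delta$ be the Laplacian of the complex, $P$ the projection onto the
harmonic spaces $\Har^p\cong H^p_L(M)$, $G$ the Green operator, and
$Q=d^*G$. Then
\[
1=P+dQ+Qd,\qquad QdQ=Q,\qquad dQd=d,\qquad \Delta Q=d^*.
\]
Fix $k>n+3$. The map $\Psi(\eps)=\eps+\frac12Q[\eps,\eps]$ is
biholomorphic near the origin of $L^2_k(\wedge^2L^*)$. For small $x$ in
this space with $dx=0$, put
\[
\eps_x=\Psi^{-1}(x),\qquad \Phi(x)=PR(\eps_x).
\]
If $x$ is smooth then so is $\eps_x$, because it solves the elliptic
equation $\Delta\eps+\frac12d^*[\eps,\eps]=\Delta x$. Applying $d$ to
$\Psi(\eps_x)=x$ shows that $R=R(\eps_x)$ satisfies $dQR=0$. Hence
$R=PR+QdR=PR-Q[\eps_x,R]$, that is,
\begin{equation}\label{RPhi}
R(\eps_x)=T_{\eps_x}^{-1}\Phi(x),\qquad\text{where}\quad
T_\eps=1+Q[\eps,\cdot\,].
\end{equation}
For small $\eps$ the operator $T_\eps$ is invertible on $L^2_k$ and on
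$L^2_{k-1}$ in every degree, and it depends holomorphically on $\eps$.

\begin{defn}
Let $U\subset\Har^2$ be a small ball about $0$, and let
$\zed=\{z\in U:\Phi(z)=0\}$. The generalized complex structures
$\JJ_z=\JJ^{\eps_z}$, $z\in\zed$, form the \emph{Kuranishi family} of
$\JJ_0$.
\end{defn}

This is the family constructed in \cite[Theorem 5.4]{Thesis}.

\subsection{A holomorphic retraction}

For complex manifolds, holomorphic classifying maps are obtained from the
complex structure on the space of maps into $M$; see
Douady~\cite{Douady}. Here there is no such structure. We therefore avoid
the action of the symmetry group, and solve a differential equation in
$\Har^2$ instead.

\begin{theorem}[Holomorphic completeness]\label{retract}
There are a neighbourhood $\mathcal U$ of $0$ in $L^2_k(\wedge^2L^*)$ and
a holomorphic map $\kappa:\mathcal U\to U$, with derivative $P$ at the
origin and with $\kappa(\eps_u)=u$ for small $u\in\Har^2$, such that the
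following hold.
\begin{enumerate}
\item[(a)] $\Phi(\kappa(\eps))=A(\eps)R(\eps)$, where
$A(\eps):L^2_{k-1}(\wedge^3L^*)\to\Har^3$ is a bounded linear map which
depends holomorphically on $\eps$.
\item[(b)] If $\eps\in\mathcal U$ is smooth and integrable, then
$\kappa(\eps)\in\zed$ and $\JJ^\eps$ is isotopic to $\JJ_{\kappa(\eps)}$.
In a smooth family of such $\eps$, the isotopy varies smoothly.
\end{enumerate}
\end{theorem}

\begin{proof}
Given a small $\eps$, put $u_0=P\eps$ and $b=dQ\eps$. We look for a path
of closed forms $x_s=u_s+(1-s)b$ with $u_s\in\Har^2$. Write
$\eps_s=\eps_{x_s}$ and $R_s=R(\eps_s)$, and define $u_s$ by
\begin{equation}\label{ode}
\dot u_s=P[\eps_s,\alpha_s],\qquad\text{where}\quad
\alpha_s=-T_{\eps_s}^{-1}Qb\in L^2_k(L^*).
\end{equation}
This is an ordinary differential equation in $\Har^2$. Its right side is
holomorphic in $(u_s,b)$ and vanishes to second order at the origin. So
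for small $\eps$ the solution exists on $[0,1]$ and is holomorphic in
$\eps$. Set $\kappa(\eps)=u_1$. Then
$\kappa(\eps)=P\eps+O(\|\eps\|_{L^2_k}^2)$. If $\eps=\eps_u$ then $b=0$,
and so $\kappa(\eps)=u$.

The section $\alpha_s$ lies in the image of $Q$, so $Qd\alpha_s=\alpha_s$
and $Qd_{\eps_s}\alpha_s=T_{\eps_s}\alpha_s=-Qb$. Together
with~\eqref{ode} this gives $\dot x_s=(P+dQ)d_{\eps_s}\alpha_s$. Therefore
\[
T_{\eps_s}d_{\eps_s}\alpha_s
=(P+dQ)d_{\eps_s}\alpha_s+Qd_{\eps_s}^2\alpha_s
=\dot x_s+Q[R_s,\alpha_s].
\]
On the other hand $T_{\eps_s}\dot\eps_s=\dot x_s$, since $T_\eps$ is the
derivative of $\Psi$ at $\eps$. We conclude that
\begin{equation}\label{gauge}
\dot\eps_s=d_{\eps_s}\alpha_s-T_{\eps_s}^{-1}Q[R_s,\alpha_s],
\end{equation}
and hence that
\[
\tfrac{d}{ds}\Phi(x_s)=Pd_{\eps_s}\dot\eps_s
=P[R_s,\alpha_s]-P\big[\eps_s,T_{\eps_s}^{-1}Q[R_s,\alpha_s]\big].
\]
By~\eqref{RPhi}, this is a homogeneous linear equation for $\Phi(x_s)$,
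with coefficients holomorphic in $\eps$. Thus $\Phi(\kappa(\eps))$ is a
holomorphic matrix times $\Phi(x_0)$.

Now $\Psi(\eps)=x_0+QR(\eps)$. By Taylor's formula, $\eps_{x_0}-\eps$ is
therefore a holomorphic family of linear maps applied to $R(\eps)$, and so
is $\Phi(x_0)=PR(\eps_{x_0})$. This proves (a).

If $R(\eps)=0$, the path $\eps_s$ begins at $\eps$ and has $R_s=0$ for all
$s$. By~\eqref{gauge}, $\dot\eps_s=d_{\eps_s}\alpha_s$. If $\eps$ is
smooth then so are $x_s$ and $\eps_s$. So is $\alpha_s$, which solves the
elliptic equation $\Delta\alpha_s+d^*[\eps_s,\alpha_s]=-d^*b$. These
sections depend smoothly, in $L^2_k$, on $s$ and on any further
parameters. Differentiating the two elliptic equations in the parameters
shows that they do so in every Sobolev norm. Lemma~\ref{moser} now
gives~(b).
\end{proof}

\begin{remark}
Let $(S,0)\subset(\CC^l,0)$ be a germ of a complex space, possibly
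singular or non-reduced, with ideal $\mathcal I$. A holomorphic family of
deformations over $S$ is given by a holomorphic map $w\mapsto\eps(w)$ with
$\eps(0)=0$ and $R(\eps(w))\equiv0$ modulo $\mathcal I$. By (a), the
components of $\Phi(\kappa(\eps(w)))$ lie in $\mathcal I$. Hence the
classifying map is a morphism of complex spaces $S\to\zed$.
\end{remark}

\section{A parabolic flow by isotopies}\label{flow}

We now seek an isotopy which improves the regularity of a structure. The
evolution $\partial_t\JJ=\LL_v\JJ$ is only degenerately parabolic for the
natural choice of $v$. In the spirit of DeTurck's trick~\cite{DeTurck},
we add a term which vanishes on integrable structures and makes the
equation strictly parabolic.

\subsection{Definition}

Let $\JJ$ be a generalized almost complex structure, and give $L$ the
Hermitian metric induced from $E\otimes\CC$. Let $\theta^j$ denote
exterior multiplication by $dx^j|_L$ on $\wedge^\bullet L^*$, and let
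$\iota^j$ be its adjoint. The anticommutator
$\theta^j\iota^l+\iota^l\theta^j$ is a scalar. Its symmetric part
$a^{jl}=a^{jl}(\JJ)$ is real, and satisfies
\[
a^{jl}\xi_j\xi_l=\big|\xi|_L\big|^2\qquad\text{for }\xi\in T^*.
\]
A real form which vanishes on $L$ vanishes on $L\oplus\overline L$, so $a$
is positive definite. For a form $\alpha$ on $E$, put
\[
\Div_\JJ\alpha=\iota^j(\nabla_j\alpha)|_L .
\]

\begin{defn}
The \emph{isotopy flow} is the equation
\begin{equation}\label{theflow}
\partial_t\JJ=\LL_{v}\JJ+\big(\Div_\JJ\NN(\JJ)\big)^\sharp,\qquad
v=\big(\tfrac i2\Div_\JJ\JJ\big)^\sharp .
\end{equation}
\end{defn}

Both terms on the right are skew and anticommute with $\JJ$. So this is an
evolution equation for generalized almost complex structures.

\begin{prop}\label{parabolic}
Equation~\eqref{theflow} has the form
\[
\partial_t\JJ=a^{jl}(\JJ)\nabla_j\nabla_l\JJ+q(\JJ,\nabla\JJ),
\]
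where $q$ is a polynomial of degree at most two in $\nabla\JJ$, with
coefficients depending smoothly on $\JJ$ and on the point of $M$.
\end{prop}

\begin{proof}
Write $\simeq$ for equality modulo such polynomials. By
Lemma~\ref{identities}(b) and the definition of $v$,
\[
(\LL_v\JJ)|_L\simeq-2i\,\theta^j(\nabla_jv)|_L
\simeq\theta^j\iota^l(\nabla_j\nabla_l\JJ)|_L .
\]
By~\eqref{nij},
$\Div_\JJ\NN\simeq\iota^l\theta^j(\nabla_l\nabla_j\JJ)|_L$. Covariant
derivatives commute up to curvature, so the sum of the two is
$\simeq a^{jl}(\nabla_j\nabla_l\JJ)|_L$.

For any skew endomorphism $S$ we have
$S-(S|_L)^\sharp=-\frac12\JJ(\JJ S+S\JJ)$. When $S=\nabla_j\nabla_l\JJ$,
differentiating $\JJ^2=-1$ twice shows that this is quadratic in
$\nabla\JJ$. The result follows.
\end{proof}

In a fibrewise chart around the initial structure, the flow is thus a
quasilinear, strictly parabolic system. By the standard theory it has a
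unique smooth solution for a short time, and the solution depends smoothly
on parameters for as long as it exists.

\subsection{Integrability}

\begin{prop}\label{preserve}
Let $\JJ(t)$, $0\leq t\leq t_1$, be a smooth solution of~\eqref{theflow}.
If $\JJ(0)$ is integrable, then every $\JJ(t)$ is integrable and is
isotopic to $\JJ(0)$.
\end{prop}

\begin{proof}
Put $\NN=\NN(\JJ(t))$. Write $O_1$ for any expression which is linear in
$\NN$ and $\nabla\NN$, with smooth coefficients on $M\times[0,t_1]$.

By equivariance, the derivative of $\NN(\cdot)$ in the direction
$\LL_v\JJ$ is the Lie derivative $\LL_v\NN$, which is $O_1$.
By~\eqref{nij}, its derivative in the direction $S=(\Div_\JJ\NN)^\sharp$
is $((DS)|_L)^\sharp$ plus a term linear in $S$. Hence
\[
(\partial_t\NN)|_L=\theta^j\iota^l(\nabla_j\nabla_l\NN)|_L+O_1 .
\]
Differentiating Lemma~\ref{identities}(c) gives
$\iota^l\theta^j(\nabla_l\nabla_j\NN)|_L=O_1$. Since
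$\NN=(\NN|_L)^\sharp$, the components of $\partial_t\NN$ and of
$\nabla^2\NN$ outside $\wedge^3L^*\oplus\wedge^3\overline L^*$ are also
$O_1$. Altogether,
\[
\partial_t\NN=a^{jl}\nabla_j\nabla_l\NN+O_1 .
\]
It follows that
$(\partial_t-a^{jl}\nabla_j\nabla_l)|\NN|^2\leq C|\NN|^2$, and the maximum
principle gives $\NN=0$. Equation~\eqref{theflow} then reads
$\partial_t\JJ=\LL_v\JJ$.
\end{proof}

\section{Estimates for the flow}\label{estimates}

Embed $\End(E)$ isometrically in a trivial bundle $M\times\RR^N$, so that
$\JJ$ becomes a map $M\to\RR^N$. From now on $d$ is the ordinary
differential. For any such map $u$, let $u_{x,\rho}$ be its mean over the
ball $B(x,\rho)$, and define
\[
[u]_r=\sup_{x\in M,\ \rho\leq r}
\left(\frac1{\vol B(x,\rho)}\int_{B(x,\rho)}|u-u_{x,\rho}|^2\right)^{1/2}.
\]
This is the mean oscillation of John and Nirenberg~\cite{JN}, at scales up
to $r$. It is nondecreasing in $r$, and is $O(r)$ if $u$ is smooth.

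By Proposition~\ref{parabolic}, the flow may be written in divergence
form:
\begin{equation}\label{divform}
\partial_t\JJ=\Div\big(a(x,\JJ)\,d\JJ\big)+f(x,\JJ,d\JJ),
\end{equation}
where $f$ is a polynomial of degree at most two in $d\JJ$. We extend $a$
and the coefficients of $f$ smoothly to $M\times\RR^N$. Fix $K$. By
compactness there is a $\Lambda$ such that, for all generalized almost
complex structures with $|\JJ|\leq K+1$,
\begin{equation}\label{structure}
\Lambda^{-1}\leq a\leq\Lambda,\qquad |f|\leq\Lambda(1+|d\JJ|^2).
\end{equation}
In this section $C$ denotes constants which depend only on $K$ and on the
fixed data $M$, $g$, $H$ and the embedding.

\subsection{The linear equation}

Let $a(x,t)$ be any smooth symmetric tensor with
$\Lambda^{-1}\leq a\leq\Lambda$. We use two standard facts about the
scalar operator $\partial_t-\Div(a\,d\,\cdot)$.

The first is Aronson's estimate (\cite{Aronson}; see~\cite{Sturm} for a
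version which covers manifolds). The fundamental solution
$\Gamma(x,t;y,s)$ is a probability density in $y$, and
\begin{equation}\label{aronson}
\Gamma(x,t;y,s)\leq\frac{C}{(t-s)^{n}}
\exp\Big(-\frac{\operatorname{dist}(x,y)^2}{C(t-s)}\Big)
\qquad\text{for }0<t-s\leq1 .
\end{equation}
The constant does not depend on the regularity of $a$.

The second is the interior gradient estimate. Let $\rho$ be small and
$W=B(x,\rho)\times[\rho^2/2,\rho^2]$. If $\partial_tu=\Div(a\,du)+F$ on
$W$, and $\rho|\nabla a|\leq C$ there, then
\begin{equation}\label{interior}
\rho\,|du|(x,\rho^2)\leq C\Big(\osc_Wu+\rho^2\sup_W|F|\Big).
\end{equation}
This follows by scaling from the interior $W^{2,1}_p$ estimate with
$p>2n+2$, which requires no regularity of $a$ in time~\cite{Krylov}. That
estimate also bounds a H\"older norm of $du$ on a smaller cylinder.

For a function $F$ on $M\times[0,\sigma^2]$, with $\sigma\leq1$, put
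\[
\|F\|_\sigma=\sup_{x\in M,\ t\leq\sigma^2}t\,|F(x,t)|
+\sup_{x\in M,\ \rho\leq\sigma}\rho^{-2n}
\int_0^{\rho^2}\!\!\int_{B(x,\rho)}|F| .
\]

\begin{lemma}\label{linear}
Let $h$ and $u$ be smooth $\RR^N$-valued solutions on
$M\times[0,\sigma^2]$ of
\[
\partial_th=\Div(a\,dh),\quad h(0)=h_0;\qquad\quad
\partial_tu=\Div(a\,du)+F,\quad u(0)=0 .
\]
Then $|h|\leq\sup|h_0|$ and $|u|\leq C\|F\|_\sigma$. Moreover, for all
$x\in M$ and $\rho\leq\sigma$,
\begin{gather}
|h(x,\rho^2)-(h_0)_{x,\rho}|\leq C[h_0]_\sigma,\label{hmean}\\
\rho^{-2n}\int_0^{\rho^2}\!\!\int_{B(x,\rho)}\big(|dh|^2+|du|^2\big)
\leq C\big([h_0]_\sigma^2+\|F\|_\sigma^2\big).\label{carleson}
\end{gather}
\end{lemma}

\begin{proof}
The bound on $|h|$ holds because $\Gamma$ is a probability density.

Fix $x$ and $\rho$, and put $\psi=\exp(-\operatorname{dist}(x,\cdot)/\rho)$
and $c=(h_0)_{x,\rho}$. Two balls of radius $\rho$ whose centres are at
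most $\rho/2$ apart overlap in a definite proportion of their volume. The
means of $h_0$ on them therefore differ by at most $C[h_0]_\sigma$.
Following a chain of such balls, we get
\[
|(h_0)_{y,\rho}-c|\leq C\big(1+\operatorname{dist}(x,y)/\rho\big)[h_0]_\sigma .
\]
Cover $M$ by the balls of radius $\rho$ about a maximal $\rho$-separated
set. At most $Cj^{2n}$ of the centres lie within $j\rho$ of $x$, for
$j\geq1$. Summing over the cover gives
\begin{equation}\label{weighted}
\int_M\psi|h_0-c|^2\leq C\rho^{2n}[h_0]_\sigma^2,\qquad
\int_0^{\rho^2}\!\!\int_M\psi|F|\leq C\rho^{2n}\|F\|_\sigma .
\end{equation}

By~\eqref{aronson}, $\Gamma(x,\rho^2;\cdot,s)\leq C\rho^{-2n}\psi$ for
$s\leq\rho^2/2$. With~\eqref{weighted} and the Cauchy--Schwarz inequality,
this proves~\eqref{hmean}. Next consider Duhamel's formula
$u(x,\rho^2)=\iint\Gamma F$. The times $s\leq\rho^2/2$ contribute at most
$C\|F\|_\sigma$, by~\eqref{weighted}. So do the remaining times, at which
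$|F|\leq2\rho^{-2}\|F\|_\sigma$. Hence $|u|\leq C\|F\|_\sigma$.

Finally let $\mathcal E(t)=\int\psi(|h-c|^2+|u|^2)$. Since
$|d\psi|\leq\psi/\rho$, integration by parts gives
\[
\mathcal E'+\Lambda^{-1}\int\psi\big(|dh|^2+|du|^2\big)
\leq C\rho^{-2}\mathcal E+2\int\psi|u||F| .
\]
Gronwall's inequality on $[0,\rho^2]$, together with~\eqref{weighted} and
the bound on $|u|$, yields~\eqref{carleson}.
\end{proof}

\subsection{Smoothing}

\begin{theorem}[Smoothing theorem]\label{smooth}
For every $K$ there is a $\delta_0>0$ with the following property. Let
$\JJ(0)$ be a generalized almost complex structure with $|\JJ(0)|\leq K$,
and suppose that $\tau=[\JJ(0)]_r+r\leq\delta_0$. Then the isotopy flow
has a smooth solution on $[0,r^2]$, and there
\[
|\JJ(t)|\leq K+1,\qquad \big\||d\JJ|^2\big\|_r\leq C\tau^2,\qquad
|\nabla^l\JJ(t)|\leq C_l\,t^{-l/2}\quad(l\geq1).
\]
\end{theorem}

\begin{proof}
Suppose that the solution exists on $[0,\sigma^2]$, where $\sigma\leq r$,
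and put $X(\sigma)=\||d\JJ|^2\|_\sigma^{1/2}$. Assume for the moment that
$|\JJ|\leq K+1$ on this interval and that $X=X(\sigma)\leq1$.

We regard $a=a(x,\JJ(x,t))$ and $f$ as given functions of $(x,t)$. Then
$\JJ=h+u$, where $h$ and $u$ are as in Lemma~\ref{linear}, with
$h_0=\JJ(0)$ and $F=f$. By~\eqref{structure},
$\|f\|_\sigma\leq C(X^2+\sigma^2)$. The lemma gives
\begin{equation}\label{boot1}
|\JJ|\leq K+C(X^2+\tau^2),
\end{equation}
and it bounds the integral term in $X^2$ by $C(\tau+X^2)^2$.

To bound the other term, let $\rho\leq\sigma$ and consider the cylinder
$W$ of~\eqref{interior}. For $(y,s)\in W$, the means of $h_0$ over
$B(y,\sqrt s)$ and over $B(x,\rho)$ differ by at most $C\tau$. So
\eqref{hmean} and the bound on $|u|$ give
\[
\osc_W\JJ\leq C(\tau+X^2).
\]
On $W$ we also have $\rho^2|f|\leq C(X^2+\tau^2)$ and
$\rho|\nabla a|\leq C(\rho+X)\leq C$. Applying~\eqref{interior} to each
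component of $\JJ$, we get $\rho|d\JJ|(x,\rho^2)\leq C(\tau+X^2)$. We have
shown that
\begin{equation}\label{boot2}
X\leq C_*(\tau+X^2)
\end{equation}
for a constant $C_*$ which depends only on $K$ and the fixed data.

If $\delta_0$ is small, then by \eqref{boot1} and~\eqref{boot2} the bounds
$X\leq3C_*\tau$ and $|\JJ|\leq K+1$ imply the stronger bounds
$X\leq2C_*\tau$ and $|\JJ|\leq K+\frac12$. The solution is smooth up to
$t=0$, so $X(\sigma)$ is continuous and tends to $0$ with $\sigma$. Hence
the stronger bounds hold for as long as the solution exists in $[0,r^2]$.

Rescale each cylinder $W$ to unit size. Then $\JJ$ and $d\JJ$ are bounded,
and the $W^{2,1}_p$ estimate bounds them in a H\"older norm. Repeated use
of the Schauder estimates gives $|\nabla^l\JJ(t)|\leq C_lt^{-l/2}$. If the
maximal time of existence were at most $r^2$, the solution would therefore
converge smoothly at that time to a generalized almost complex structure,
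and could be continued. This completes the proof.
\end{proof}

\subsection{Stability in $L^2$}

We must now compare two solutions whose difference $w$ is small in $L^2$.
The usual energy estimate produces a term $\int|w||dw|^2$, which cannot be
absorbed because $w$ need not be uniformly small. The remedy is to split
off the part of $w$ which the quadratic term creates, since this part is
uniformly small.

\begin{prop}\label{stable}
After decreasing $\delta_0$, depending only on $K$ and the fixed data, the
following holds. Let $\JJ(t)$ and $\JJ_0(t)$ be two solutions as in
Theorem~\ref{smooth}, with the same $r$. Then for each $l$,
\[
\|\JJ(r^2)-\JJ_0(r^2)\|_{C^l}\leq C'\,\|\JJ(0)-\JJ_0(0)\|_{L^2},
\]
where $C'$ may depend on $l$, $r$ and $\JJ_0(0)$, but not on $\JJ(0)$.
\end{prop}

\begin{proof}
Let $w=\JJ-\JJ_0$ and $a=a(x,\JJ)$. Subtracting the two
equations~\eqref{divform} gives
\[
\partial_tw=\Div(a\,dw+V)+F_1+F_2 .
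\]
Here $V=(a(x,\JJ)-a(x,\JJ_0))\,d\JJ_0$, the term $F_1$ is the quadratic
part of $f(x,\JJ,\cdot)$ evaluated at $dw$, and $F_2$ is the remainder.
Since $d\JJ_0$ is bounded on $M\times[0,r^2]$,
\[
|F_1|\leq C|dw|^2,\qquad |V|\leq C'|w|,\qquad |F_2|\leq C'(|w|+|dw|).
\]
The first constant does not depend on $\JJ_0$.

Let $u$ solve $\partial_tu=\Div(a\,du)+F_1$ with $u(0)=0$, and put
$y=w-u$. By Theorem~\ref{smooth}, $\|F_1\|_r\leq C\delta_0^2$. So
$|u|\leq C\delta_0^2$ by Lemma~\ref{linear}. With all norms taken in
$L^2(M)$, we obtain
\begin{align*}
\tfrac12\tfrac{d}{dt}\|u\|^2+\Lambda^{-1}\|du\|^2
&\leq C\delta_0^2\|dw\|^2,\\
\tfrac12\tfrac{d}{dt}\|y\|^2+\Lambda^{-1}\|dy\|^2
&\leq C'\|w\|\|dy\|+C'\big(\|w\|+\|dw\|\big)\|y\| .
\end{align*}
Choose $\delta_0$ so that $C\delta_0^2\leq(4\Lambda)^{-1}$. Add the two
inequalities, substitute $w=u+y$, and absorb the gradient terms. This
gives
\[
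\tfrac{d}{dt}\big(\|u\|^2+\|y\|^2\big)\leq C'\big(\|u\|^2+\|y\|^2\big),
\]
so that $\|w(t)\|\leq C'\|w(0)\|$ on $[0,r^2]$.

On $[r^2/2,r^2]$ both solutions are bounded in every $C^l$, by
Theorem~\ref{smooth}. There $w$ solves a homogeneous linear parabolic
system whose coefficients have uniformly bounded derivatives of all
orders. The interior estimates for this system bound $\|w(r^2)\|_{C^l}$ by
$C'\sup_t\|w(t)\|$.
\end{proof}

\section{The deformation theorem}\label{mainsec}

\begin{theorem}[Deformation theorem under small mean oscillation]\label{main}
Let $M$ be a compact Riemannian manifold with a closed $3$-form $H$. For
every $K$ there is a $\delta>0$ with the following property. For $r>0$,
let $\mathcal S$ be the set of generalized complex structures $\JJ$ on
$(M,H)$ such that
\[
|\JJ|\leq K,\qquad[\JJ]_r\leq\delta .
\]
\begin{enumerate}
\item[(I)] Let $\JJ_0$ be any generalized complex structure on $(M,H)$,
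with Kuranishi family $\{\JJ_z\}_{z\in\zed}$. There are $\eta,C'>0$ such
that every $\JJ\in\mathcal S$ with $\|\JJ-\JJ_0\|_{L^2}<\eta$ is isotopic
to some $\JJ_z$, where
\[
|z|\leq C'\|\JJ-\JJ_0\|_{L^2}.
\]
In a smooth family of such $\JJ$, the point $z$ and the isotopy vary
smoothly.
\item[(II)] There are finitely many generalized complex structures on
$(M,H)$ such that every $\JJ\in\mathcal S$ is isotopic to a member of the
Kuranishi family of one of them.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\delta=\delta_0/2$, with $\delta_0$ as in Proposition~\ref{stable}.
Decreasing $r$ only enlarges $\mathcal S$, so we may assume that
$r\leq\delta_0/2$. Then Theorem~\ref{smooth} applies to each
$\JJ\in\mathcal S$. By Proposition~\ref{preserve}, $\JJ(r^2)$ is
integrable and is isotopic to $\JJ$.

\textbf{Part I.} We may assume that $|\JJ_0|\leq K$, since otherwise the
statement is empty for small $\eta$. Decrease $r$ so that
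$[\JJ_0]_r\leq\delta$. Then $\JJ_0(r^2)=F\JJ_0F^{-1}$, where $F$ is the
endpoint of a fixed isotopy. By Proposition~\ref{stable},
\[
\|F^{-1}\JJ(r^2)F-\JJ_0\|_{C^k}\leq C'\|\JJ-\JJ_0\|_{L^2},
\]
with $k$ as in Section~\ref{kur}. If $\eta$ is small, it follows that
$F^{-1}\JJ(r^2)F=\JJ^\eps$ for a smooth integrable $\eps\in\mathcal U$,
with $\|\eps\|_{L^2_k}\leq C'\|\JJ-\JJ_0\|_{L^2}$. By
Theorem~\ref{retract}, the point $z=\kappa(\eps)$ has the required
properties. Each step depends smoothly on parameters.

\textbf{Part II.} By Theorem~\ref{smooth}, the set
$\{\JJ(r^2):\JJ\in\mathcal S\}$ is bounded in every $C^l$. Its closure in
the $C^\infty$ topology is therefore compact, and consists of generalized
complex structures. By Theorem~\ref{retract}, each point of this closure
has a neighbourhood in which all generalized complex structures are
isotopic to members of its Kuranishi family. A finite subcover gives the
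result.
\end{proof}

For instance, (II) applies to every bounded equicontinuous set of
generalized complex structures.

To compare (I) with the original theorem, we measure a deformation by the
position of $L$ in the Grassmannian, as is done in~\cite{Thesis}. Let
$\Pi(\JJ)$ be the Hermitian orthogonal projection of $E\otimes\CC$ onto
$L$. Uniform smallness of $\Pi(\JJ)-\Pi(\JJ_0)$ means that $\JJ=\JJ^\eps$
with $\eps$ uniformly small. A bound on $|\JJ|$ means that $L$ and
$\overline L$ are uniformly transverse.

\begin{corollary}[Completeness up to the critical exponent]\label{sobolev}
Let $\JJ_0$ be a generalized complex structure on a compact $2n$-manifold,
and let $s>0$ and $1<p<\infty$. A generalized complex structure $\JJ$ is
isotopic to a member of the Kuranishi family of $\JJ_0$ in each of the
following cases:
\begin{enumerate}
\item[(a)] $\Pi(\JJ)-\Pi(\JJ_0)$ is sufficiently small in $C^0$, or in
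$W^{s,p}$ with $sp>2n$;
\item[(b)] $|\JJ|\leq K$, and $\Pi(\JJ)-\Pi(\JJ_0)$ is sufficiently small,
depending on $K$, in $W^{s,p}$ with $sp=2n$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a), the Sobolev embedding reduces us to $C^0$, and then
$|\JJ|\leq\max|\JJ_0|+1$. So in both cases $\JJ$ and $\JJ_0$ take values
in a fixed compact set, on which $\JJ$ is a Lipschitz function of
$(x,\Pi)$. Writing $u=\Pi(\JJ)-\Pi(\JJ_0)$, we get
\[
[\JJ]_r\leq C\big(r+[\Pi(\JJ_0)]_r+[u]_r\big),\qquad
\|\JJ-\JJ_0\|_{L^2}\leq C\|u\|_{L^2}.
\]
Fix $r$ so that the first two terms contribute at most $\delta/2$. The
quantities $[u]_r$ and $\|u\|_{L^2}$ are controlled by the $C^0$ norm.
When $sp=2n$ they are also controlled by the $W^{s,p}$ norm, by the
critical Sobolev embedding into $BMO$. Now apply Theorem~\ref{main}(I).
\end{proof}

\section{Examples}\label{examples}

We take $H=0$ throughout. The first example is an application, and the
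others show that the hypotheses are needed.

\begin{example}[The projective plane]
For the complex structure of $\CC P^2$ we have
$H^2_L=H^0(\mathcal O(3))$, and the Kuranishi family consists of the
deformations by small holomorphic Poisson bivectors
\cite[\S5.3]{Thesis}. So any generalized complex structure which is
uniformly close to this one, or which satisfies a fixed bound and is close
in $L^2_2$, is isotopic to a holomorphic Poisson structure. Either it is
everywhere of complex type, or a diffeomorphism carries its complex locus
onto a cubic curve.
\end{example}

In the remaining examples $\JJ_0$ is a constant structure on a flat torus.
The harmonic forms are then constant and their brackets vanish, so the
Kuranishi family consists of constant structures.

\begin{example}[Failure below the critical exponent]
Let $n\geq3$ be such that there is an exotic sphere $\Sigma$ of dimension
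$2n+1$, for instance $n=3$~\cite{Milnor}. The sphere $\Sigma$ is obtained
by gluing two discs along a diffeomorphism $\varphi$ of $S^{2n}$ which is
supported in a disc. We regard $\varphi$ as a compactly supported
diffeomorphism of $\RR^{2n}$. For small $\lambda>0$, the formula
$\varphi_\lambda(x)=\lambda\varphi(x/\lambda)$ defines a diffeomorphism of
the torus $T^{2n}$ which is homotopic to the identity. Up to the
orientation of $\Sigma$, its mapping torus is $T^{2n+1}\#\Sigma$. This is
not diffeomorphic to $T^{2n+1}$ \cite[\S15A]{Wall}, so $\varphi_\lambda$
is not isotopic to the identity.

Let $I_0$ be a constant complex structure and put
$I_\lambda=\varphi_\lambda^*I_0$. Write $\JJ_I$ for the generalized
complex structure determined by $I$. The $\JJ_{I_\lambda}$ are uniformly
bounded. Moreover $\Pi(\JJ_{I_\lambda})-\Pi(\JJ_{I_0})=\chi(x/\lambda)$
for a fixed smooth $\chi$ of compact support. Hence
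\[
\|\Pi(\JJ_{I_\lambda})-\Pi(\JJ_{I_0})\|_{W^{s,p}}
\leq C\lambda^{2n/p-s},
\]
which tends to zero with $\lambda$ whenever $sp<2n$.

Suppose that $\JJ_{I_\lambda}$ were isotopic to a constant structure.
Since $B$-fields do not change $\pi(L)$, there would be a diffeomorphism
$\psi$, isotopic to the identity, for which $\psi^*I_\lambda$ is constant.
Then $\varphi_\lambda\psi$ would be a biholomorphism of complex tori
homotopic to the identity, and hence a translation. This would make
$\varphi_\lambda$ isotopic to the identity, a contradiction. So
Corollary~\ref{sobolev} fails for every $sp<2n$, even among bounded
structures.
\end{example}

\begin{example}[The bound at the critical exponent]
Let $n=1$, and let $\omega_0$ be a constant area form on $T^2$. For a
function $0\leq\mu<1$, consider the symplectic form
\[
\omega=\frac{1+\mu}{1-\mu}\,\omega_0 .
\]
Its eigenbundle consists of the vectors
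$(1-\mu)X-i(1+\mu)\,i_X\omega_0$. So $\Pi$ is a smooth function of $\mu$
on the closed interval $[0,1]$.

A point has zero capacity in dimension two. There are therefore smooth
functions $0\leq\chi\leq1$, equal to $1$ near a point, with arbitrarily
small $W^{1,2}$ norm. Take $\mu=c\chi$ with $0<c<1$. Then
$\|\Pi(\JJ_\omega)-\Pi(\JJ_{\omega_0})\|_{W^{1,2}}\leq
C\|\chi\|_{W^{1,2}}$ uniformly in $c$, while $\int\omega\to\infty$ as
$c\to1$. The area is invariant under isotopy and is bounded on the
Kuranishi family. So the bound on $|\JJ|$ in Corollary~\ref{sobolev}(b)
cannot be omitted.
\end{example}

\begin{example}[Bounded structures of large oscillation]
We use a construction of Blanchard~\cite{Blanchard}; see also~\cite{BSV}.
Let $Y$ be an elliptic curve with Weierstrass function $\wp$. Pulling back
the twistor family of a flat $T^4$ by a holomorphic map
$\phi:Y\to\CC P^1$ gives a complex structure $I_\phi$ on
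$T^6=Y\times T^4$. Every $I_\phi$ is orthogonal for the flat metric, so
these structures are uniformly bounded. The vertical tangent bundle is
pulled back from $\mathcal O(1)\oplus\mathcal O(1)$, and
$L=T_{0,1}\oplus T^*_{1,0}$. Hence $c_1(L)$ is $-4\deg\phi$ times a
primitive class.

Taking $\phi=\wp^j$, $j\geq1$, we see that Theorem~\ref{main}(II) fails
without the condition on oscillation. Taking $\phi=\lambda\wp$ with
$\lambda\to0$, we obtain structures with $c_1(L)\neq0$ which converge to a
constant structure in every $L^p$, $p<\infty$. So (I) fails as well. Both
failures persist if arbitrary diffeomorphisms and closed $B$-fields are
allowed as equivalences.
\end{example}

\begin{remark}
Our proof gives no explicit value for $\delta$. In particular, we do not
know whether the conclusion of Theorem~\ref{main}(II) holds for the set of
all integrable $\JJ^\eps$ whose operator norm satisfies
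$\sup|\eps|\leq c$, for every $c<1$. This is true for complex structures
on a surface by~\cite{AB}, and the theorem gives it in general when $c$ is
small.
\end{remark}

\end{document}
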